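# Spin polarized spiral in high density quark matter under an external magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-flavor Nambu–Jona-Lasinio model with scalar, tensor-type and axial-vector-type interactions is studied in a uniform magnetic field, in the chiral limit and the mean field approximation. In the lowest Landau level, with a cutoff that follows the chiral rotation, the thermodynamic potential is minimized exactly over all static periodic mean fields in three dimensions. Below a critical temperature independent of the chemical potential, the unique minimum is a spiral of the chiral and spin polarized condensates. At zero temperature it remains a global minimum in an explicit range of unequal flavor chemical potentials, which gives charge neutral matter in β-equilibrium in closed form. With any number of Landau levels, the lowest spiral at low temperature is proved to be spin polarized for every field strength, chemical potential and positive tensor coupling. This last result also holds with the conventional fixed cutoff, for chemical potentials below the cutoff.

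## 1. Introduction

The phases of quantum chromodynamics at low temperature and high baryon density are still largely unknown [1]. The question is relevant to compact stars, and magnetars and heavy-ion collisions make it natural to include a strong magnetic field. One candidate phase has a spin polarized condensate, generated by a tensor-type or an axial-vector-type interaction between quarks.

Ferrer et al. [2] found that, in the lowest Landau level (LLL) and at zero chemical potential, a tensor condensate accompanies the chiral condensate in a fixed ratio. Tsue et al. [3] considered the two-flavor Nambu–Jona-Lasinio (NJL) model at finite quark chemical potential $\mu$. They found the spin polarized phase for all $\mu$ up to the cutoff. Their result concerns homogeneous condensates, the LLL, zero temperature and one parameter set, with the two interactions treated separately. Higher Landau levels and β-equilibrium were left as open problems. Homogeneous tensor condensates with higher Landau levels have since been studied numerically [4].

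As for inhomogeneous condensates, the chiral spiral of the two-dimensional NJL model is known to have a $\mu$-independent amplitude [5]. It is also preferred within a large family of exact solutions [6]. Its four-dimensional analogue carries a magnetization wave [7], is favored by a magnetic field [8], and keeps a small remnant mass at high density [9]. A spiral containing a magnetic moment condensate appears in magnetized quarkyonic matter [10]. Recently, Deng et al. [11] derived the Peierls instability of every occupied Landau level. They stress that the equilibrium profile requires a full nonlinear minimization, which neither an ansatz nor a stability analysis provides.

In this paper that minimization is carried out in the LLL. All three interactions act together, and the mean fields may depend on all three coordinates. We then remove the LLL approximation and the choice of parameters from the conclusion of Ref. [3].

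The spiral, the ratio of the condensates and the gap equation are known from Refs. [2,5]. What is new, to our knowledge, is the proof of global optimality, its extension to unequal chemical potentials, and the proof that higher Landau levels cannot cancel the spin polarization. The method uses concavity in the square of the Hamiltonian, an idea used by Kennedy and Lieb [12] for the Peierls chain. Related results for the BCS model are given in Ref. [13].

Section 2 defines the model and its regularization. The LLL is solved in Sect. 3, and higher Landau levels are added in Sect. 4. Section 5 summarizes the results and their limits. The required trace inequality is proved in the Appendix.

## 2. Mean field approximation for the NJL model with space-dependent condensates

We keep the three channels of Ref. [3], together with their partners under the chiral rotation $e^{i\theta\gamma_5\tau_3}$:

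$$
\begin{aligned}
\mathcal L={}&\bar\psi i\gamma^\mu D_\mu\psi+G_s\left[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\tau_3\psi)^2\right]\\
&+\frac{G_T}{2}\left[(\bar\psi\Sigma_3\tau_3\psi)^2+(\bar\psi i\gamma_5\Sigma_3\psi)^2\right]+\frac{G_p}{2}(\psi^\dagger\Sigma_3\tau_3\psi)^2 .
\end{aligned}\tag{2.1}
$$

The field $B>0$ points along $z$, the charges are $Q_u=2e/3$ and $Q_d=-e/3$, and there are three colors. We write

$$
N=\frac{3eB}{2\pi^2},\quad G=2G_s+G_T,\quad w_u=\frac23,\quad w_d=\frac13,\quad \mu_{\rm av}=\sum_f w_f\mu_f .\tag{2.2}
$$

Throughout, $G_s>0$, $G_T>0$ and $0\le NG_p<1$. The mean fields are

$$
\begin{aligned}
M&=-2G_s\left(\langle\bar\psi\psi\rangle+i\langle\bar\psi i\gamma_5\tau_3\psi\rangle\right),\\
F&=-G_T\left(\langle\bar\psi\Sigma_3\tau_3\psi\rangle+i\langle\bar\psi i\gamma_5\Sigma_3\psi\rangle\right),\qquad
U=-G_p\langle\psi^\dagger\Sigma_3\tau_3\psi\rangle ,
\end{aligned}\tag{2.3}
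$$

with $U\equiv0$ if $G_p=0$. We call a state *spin polarized* if $F\not\equiv0$.

The matrices $\rho_1=\gamma^0$, $\rho_2=i\gamma^0\gamma_5\tau_3$ and $\rho_3=\gamma_5\tau_3$ obey the Pauli algebra. They commute with $S=\Sigma_3\tau_3$, and $\alpha_3=S\rho_3$. For a complex $X$ we put $\hat X=\rho_1\,{\rm Re}X+\rho_2\,{\rm Im}X$.

The transverse kinetic operator $h_\perp=\boldsymbol\alpha_\perp\cdot(\mathbf p_\perp-Q\mathbf A)$ commutes with $\rho_3$ and anticommutes with $S$, $\rho_1$ and $\rho_2$. In the Landau level $\nu$ one has $h_\perp^2=k_{f\nu}^2\equiv2|Q_f|B\nu$. In the LLL, $S=1$ for both flavors.

Let the first two fields in (2.3) be written as $e^{-2ibz}M(\mathbf x)$ and $e^{-2ibz}F(\mathbf x)$, with $b$ real. From now on $M$, $F$ and $U$ are arbitrary bounded functions, periodic in a rectangular cell of arbitrary size. A bar denotes the cell average, and $\tilde U=U-\bar U$. In the rotating frame $\psi=e^{ibz\rho_3}\psi'$, the single-quark Hamiltonian is

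$$
h=h_\perp+S(\rho_3p_z+c)+V,\qquad c=b+\bar U,\qquad V=\hat M+S\hat F+S\tilde U .\tag{2.4}
$$

Let $P$ project on the modes with $|p_z|\le\Lambda_{f\nu}$ in this frame. We require $\Lambda_{f0}=\Lambda$ and $0\le\Lambda_{f\nu}\le\Lambda$, with finitely many $\Lambda_{f\nu}$ nonzero. The three-momentum cutoff is one such choice. On the range of $P$ we define

$$
K=P(h-\mu_f)P,\qquad K_0=K-PVP .
$$

The thermodynamic potential is

$$
\Phi=\Phi_{\rm free}(\bar U)+\frac{\overline{|M|^2}}{4G_s}+\frac{\overline{|F|^2}}{2G_T}+\frac{\overline{U^2}}{2G_p}-\Gamma,\qquad
\Gamma={\rm Tr}\,[\varphi(K)-\varphi(K_0)] .\tag{2.5}
$$

Here ${\rm Tr}$ is the trace per unit volume, and $\varphi(\lambda)=T\ln[2\cosh(\lambda/2T)]$, which becomes $|\lambda|/2$ at $T=0$. The term $\Phi_{\rm free}$ is the potential of the massless gas. In that gas a constant $\bar U$ only shifts $p_z$ for $\nu\ge1$, while it shifts the chemical potential in the LLL. Thus $\Phi_{\rm free}=-\frac N2\sum_fw_f(\mu_f-\bar U)^2$, plus terms independent of the mean fields. All channels in (2.1) are attractive, so the realized phase is the minimum of $\Phi$.

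The cutoff is part of the definition of the model, and we use two prescriptions.

* **Adapted cutoff.** The parameter $b$ is varied along with the fields. The only condition is that the Fermi points of the LLL lie inside the cutoff, $|c-\mu_f|\le\Lambda$. This avoids the known incompatibility of a fixed momentum cutoff with modulated condensates [14]. It is used unless stated otherwise.
* **Fixed cutoff.** One sets $b=0$ and $G_p=0$, with $0\le\mu_u=\mu_d<\Lambda$. For constant fields in the LLL at $T=0$, (2.5) is then the potential of Ref. [3] for the tensor case, up to a constant.

With the adapted cutoff, $\Gamma$ depends on $b$ and $\bar U$ only through $c$. Hence $\bar U$ can be varied at fixed $c$, and its optimal value is

$$
\bar U=-\frac{NG_p\,\mu_{\rm av}}{1-NG_p}.\tag{2.6}
$$

It remains to minimize, over $c$, $M$, $F$ and $\tilde U$, the difference from the normal phase:

$$
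\delta\Phi=\frac{\overline{|M|^2}}{4G_s}+\frac{\overline{|F|^2}}{2G_T}+\frac{\overline{\tilde U^2}}{2G_p}-\Gamma .\tag{2.7}
$$

For constant fields the trace is

$$
{\rm Tr}\,X=\frac N2\sum_{f,\nu}w_f\int_{-\Lambda_{f\nu}}^{\Lambda_{f\nu}}dp\;{\rm tr}\,X_{f\nu}(p),\tag{2.8}
$$

where the matrices are $2\times2$ for $\nu=0$ and $4\times4$ for $\nu\ge1$.

## 3. The case of the lowest Landau level

In this section only $\nu=0$ is retained, as is appropriate for $2|Q_d|B\ge\Lambda^2$. We assume $G_p\le G$.

### 3.1 Thermodynamic potential

Since $S=1$, the quarks see only $V=\hat\Delta+\tilde U$ with $\Delta=M+F$. Put $s=\overline{|\Delta|^2+\tilde U^2}$. The Cauchy–Schwarz inequality and $G_p\le G$ give

$$
\frac{\overline{|M|^2}}{4G_s}+\frac{\overline{|F|^2}}{2G_T}+\frac{\overline{\tilde U^2}}{2G_p}\ge\frac{s}{2G}.\tag{3.1}
$$

Equality requires $M=2G_s\Delta/G$ and $F=G_T\Delta/G$.

To bound $\Gamma$, let $g(y)=\varphi(\sqrt y)$. Its derivative $g'(y)=\tanh(\sqrt y/2T)/(4\sqrt y)$ is positive and strictly decreasing, so $g$ is concave. For $s>0$ put $D=g'(K_0^2+s)$. Inequality (A.1), applied to $-g$, gives

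$$
{\rm Tr}\,g(K^2)\le{\rm Tr}\,g(K_0^2+s)+{\rm Tr}\,D\,(K^2-K_0^2-s),
$$

where

$$
K^2-K_0^2-s=\{K_0,PVP\}+P(V^2-s)P-PV(1-P)VP .\tag{3.2}
$$

The kernels of $D$ and $DK_0$ at coinciding points are independent of position and commute with $\rho_3$. They therefore pick out only the cell average of the part of $V$, or of $V^2$, that commutes with $\rho_3$. These averages are $0$ and $s$. The first two terms of (3.2) drop out, and

$$
\Gamma\le{\rm Tr}\left[g(K_0^2+s)-g(K_0^2)\right]-{\rm Tr}\,[D\,PV(1-P)VP].\tag{3.3}
$$

The operator $D$ is bounded below by a positive constant. The last trace is thus at least a positive multiple of

$$
{\rm Tr}\,PV(1-P)VP=2N\Lambda\sum_{f,\mathbf q}w_f\left(|\Delta_{\mathbf q}|^2+|\tilde U_{\mathbf q}|^2\right)\left[1-\Big(1-\frac{|q_z|}{2\Lambda}\Big)_+e^{-q_\perp^2/2|Q_f|B}\right].\tag{3.4}
$$

Here $\Delta_{\mathbf q}$ and $\tilde U_{\mathbf q}$ are Fourier coefficients. The product in the bracket is the normalized Fourier transform of the squared modulus of the kernel of $P$. The bracket is positive for every $\mathbf q\ne0$. Hence the last term of (3.3) vanishes only if $\Delta$ is constant and $\tilde U=0$.

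### 3.2 The realized phase in symmetric quark matter

Let $\mu_u=\mu_d=\mu$ and $x=c-\mu$, so that $K_0=\rho_3p_z+x$. The first term of (3.3) equals

$$
N\int_{x-\Lambda}^{x+\Lambda}d\xi\,\left[g(\xi^2+s)-g(\xi^2)\right].
$$

The integrand is even and strictly decreasing in $|\xi|$. The integral is therefore largest at $x=0$, and only there. Together with (3.1), this gives for all fields

$$
\delta\Phi\ge W(s)\equiv\frac{s}{2G}-2N\int_0^\Lambda dp\,\left[g(p^2+s)-g(p^2)\right].\tag{3.5}
$$

For $s=0$ the bound is immediate, since then $\Gamma=0$.

The function $W$ is strictly convex and tends to infinity. It has a single minimum on $s\ge0$, which we call $m^2$. One has $m>0$ exactly when $T<T_c$, where

$$
\frac1{NG}=\int_0^\Lambda\frac{dp}{p}\tanh\frac{p}{2T_c},\qquad
\frac1{NG}=\int_0^\Lambda\frac{dp}{\sqrt{p^2+m^2}}\tanh\frac{\sqrt{p^2+m^2}}{2T}.\tag{3.6}
$$

The first integral diverges as $T_c\to0$, so $T_c>0$ for all couplings. At $T=0$,

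$$
m=m_0\equiv\frac{\Lambda}{\sinh(1/NG)},\qquad W(m_0^2)=-\frac{N\Lambda^2}{e^{2/NG}-1}.\tag{3.7}
$$

If $x=0$, $\tilde U=0$ and $\Delta$ is constant, then $K^2=p_z^2+|\Delta|^2$. With the ratio of $M$ and $F$ found in (3.1), the bound (3.5) is then attained. Conversely, for $s>0$ each of these conditions was shown to be necessary for equality. We have proved the following.

**Result 1.** *In the LLL, for every $\mu$ and every $T<T_c$, the minimum of $\Phi$ over all static periodic mean fields is unique up to a constant phase $\theta$. In the original frame it is*

$$
M=\frac{2G_s}{G}\,m\,e^{i\theta-2ibz},\quad F=\frac{G_T}{G}\,m\,e^{i\theta-2ibz},\quad U=-NG_pb,\quad b=\frac{\mu}{1-NG_p}.\tag{3.8}
$$

*For $T\ge T_c$ the minimum has $M=F=0$. Both $m$ and $T_c$ are independent of $\mu$ and $G_p$.*

For $\mu\ne0$ the tensor condensate oscillates along the field. The uniform spin density $\langle\psi^\dagger\Sigma_3\tau_3\psi\rangle$ equals $Nb$.

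Let us compare this with Ref. [3]. There $eB=0.597\ {\rm GeV}^2$, $\Lambda=0.631$ GeV and $2G_s=2G_p=G_T=11.0\ {\rm GeV}^{-2}$. These values give $NG\simeq2.00$ and $NG_p\simeq0.50$, so our assumptions hold. At $T=0$ one has $|M|=|F|\simeq0.604$ GeV and $b\simeq2.0\,\mu$.

The homogeneous result of Ref. [3] depends on these particular values. For constant fields with the fixed cutoff at $T=0$, one has $\delta\Phi=W(s)+N\mu^2/2$ when $s\ge\mu^2$. For $s<\mu^2$ the derivative

$$
\frac{\partial\,\delta\Phi}{\partial s}=\frac1{2G}-\frac N2\ln\frac{\Lambda+\sqrt{\Lambda^2+s}}{\mu+\sqrt{\mu^2-s}}
$$

is decreasing, so there is no interior minimum. A homogeneous condensate therefore needs $\mu^2\le2\Lambda^2/(e^{2/NG}-1)$. It survives up to $\mu=\Lambda$ only if $NG\ge2/\ln3\simeq1.82$. Result 1 has no such threshold.

Our $U$ vanishes at $\mu=0$, whereas Ref. [3] finds $U=NG_p\Lambda$. That value comes from assigning the energy $-U-\sqrt{p^2+M^2}$ to the Dirac sea. The LLL spectrum is in fact asymmetric [8], with eigenvalues $U\pm\sqrt{p^2+M^2}$. When the density is measured from that of the vacuum, no term linear in $U$ remains at $\mu=0$.

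### 3.3 The realized phase under β-equilibrium

Let $T=0$ and $\delta=\mu_d-\mu_u$. The two flavors now prefer different wave numbers but share one field $\Delta$. In two-dimensional models such a mismatch can produce kink crystals [15]. We show that nothing lies below the spiral if

$$
|\delta|\le\min\left(m_0,\tfrac32\Lambda\right).\tag{3.9}
$$

Put $x=c-\mu_{\rm av}$ and $\delta_f=\mu_f-\mu_{\rm av}$, so that $\delta_u=-\delta/3$ and $\delta_d=2\delta/3$. The second bound in (3.9) ensures that $x=0$ is allowed.

Let $P_z$ be the cutoff on $p_z$ alone, and let $\kappa=P_z(\rho_3p_z+x+V)P_z$. This operator acts separately on each line parallel to $B$ and is the same for both flavors. Since $K=P(\kappa-\delta_f)P$, inequality (A.2) gives

$$
{\rm Tr}\,\varphi(K)\le\frac{\pi N}{2}\,{\rm Tr}_1R(\kappa),\qquad R(\lambda)=\sum_fw_f|\lambda-\delta_f| .\tag{3.10}
$$

Here ${\rm Tr}_1$ is the trace per unit length, averaged over the lines. We used that the LLL of flavor $f$ has the uniform density $\pi Nw_f$ per unit area.

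Next define the concave function

$$
r(y)=\frac{y+m_0^2}{2m_0}\quad(y\le m_0^2),\qquad r(y)=\sqrt y\quad(y\ge m_0^2).
$$

We claim that $R(\lambda)\le r(\lambda^2)$. By reflection it is enough to take $\delta\ge0$. Outside $[\delta_u,\delta_d]$ one has $R=|\lambda|\le r(\lambda^2)$. Inside this interval $|\lambda|<m_0$ and $R=\lambda/3+4\delta/9$, so that

$$
r(\lambda^2)-R(\lambda)=\frac{(\lambda-m_0/3)^2}{2m_0}+\frac49(m_0-\delta)\ge0 .
$$

Now apply (A.1) to $-r$, with $A=\kappa^2$ and $A_0=(\rho_3p_z+x)^2+m_0^2$, and evaluate the terms as in (3.2). With $E=\sqrt{\xi^2+m_0^2}$,

$$
{\rm Tr}\,\varphi(K)\le\frac N2\int_{x-\Lambda}^{x+\Lambda}d\xi\left[E+\frac{s-m_0^2}{2E}\right].
$$

The interval of integration contains both $\delta_f$. Hence

$$
{\rm Tr}\,\varphi(K_0)=\frac N2\int_{x-\Lambda}^{x+\Lambda}R(\xi)\,d\xi=\frac N2\int_{x-\Lambda}^{x+\Lambda}|\xi|\,d\xi+\frac{N\delta^2}{9},
$$

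and therefore

$$
\Gamma\le\frac N2\int_{x-\Lambda}^{x+\Lambda}d\xi\,\frac{(E-|\xi|)^2+s}{2E}-\frac{N\delta^2}{9}.\tag{3.11}
$$

The integrand again decreases with $|\xi|$, so the bound is largest at $x=0$. There the coefficient of $s$ is $1/2G$ by (3.6), and it cancels against (3.1). We obtain

$$
\delta\Phi\ge W(m_0^2)+\frac{N\delta^2}{9}.\tag{3.12}
$$

The spiral with $x=0$ and $|\Delta|=m_0$ attains this value, because its eigenvalues $\pm E$ satisfy $R(\pm E)=E$.

**Result 2.** *In the LLL at $T=0$, under condition (3.9), the state (3.8) with $\mu$ replaced by $\mu_{\rm av}$ is a global minimum over all static periodic mean fields.*

As long as the higher levels are empty, the minimum value is

$$
\Phi=-\frac{N\mu_{\rm av}^2}{2(1-NG_p)}+W(m_0^2).
$$

It does not depend on $\delta$, and the quark densities are $n_f=w_fNb$. The electric charge density of the quarks is then $eNb/3$. Massless electrons in their LLL have density $N\mu_e/3$, so neutrality means $\mu_e=b$. With $\mu_u=\mu-2\mu_e/3$ and $\mu_d=\mu+\mu_e/3$, we find

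$$
\mu_e=b=\frac{3\mu}{4-3NG_p},\qquad n_u=2n_d=2n_e .\tag{3.13}
$$

For the parameters quoted above, $\mu_e\simeq1.2\,\mu$. Condition (3.9) then holds throughout the range $\mu\lesssim0.45$ GeV, in which $\mu_d$ stays below the first excited Landau level.

## 4. The case with higher Landau levels

Now $B>0$ and the number of Landau levels are arbitrary, and $\mu_u=\mu_d=\mu\ge0$.

### 4.1 Thermodynamic potential

We first consider spirals along $B$, with arbitrary complex amplitudes $M$ and $F$, arbitrary wave number, and $\tilde U=0$. This class contains all homogeneous states. Both cutoffs can be treated together.

With the adapted cutoff, $M$ and $F$ are constants in (2.4), and we put $L_{f\nu}=\Lambda_{f\nu}$.

With the fixed cutoff, the fields $e^{-2icz}M$ and $e^{-2icz}F$ couple the modes $\rho_3=\pm1$ at $p_z=p\pm c$. Both modes lie inside the cutoff when $|p|\le L_{f\nu}\equiv(\Lambda_{f\nu}-|c|)_+$. Modes without a partner do not contribute to $\Gamma$.

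In either case, with $L\equiv L_{f0}$,

$$
\Gamma=\frac N2\sum_{f,\nu}w_f\int_{-L_{f\nu}}^{L_{f\nu}}dp\,\Big[{\rm tr}\,\varphi(h-\mu)-{\rm tr}\,\varphi(h-\mu)\big|_{M=F=0}\Big],\tag{4.1}
$$

where $h=h_\perp+S(\rho_3p+c)+\hat M+S\hat F$.

Each integrand in (4.1) is convex in $(M,F)$. It is also even, as conjugation by $\rho_3$ shows. It is therefore nonnegative. Moreover $\Gamma$ grows at most linearly in the amplitudes, and $c$ may be restricted to a compact interval. Hence $\delta\Phi$ has a minimum among the spirals.

### 4.2 The realized phase among the spirals

Take $c=\mu$, choose the amplitudes as in Sect. 3, and discard the nonnegative terms with $\nu\ge1$. This gives

$$
\min\delta\Phi\le W(m^2)<0\qquad(T<T_c).\tag{4.2}
$$

For the fixed cutoff, $W$, $m$ and $T_c$ are evaluated with $\Lambda-\mu$ in place of $\Lambda$. The normal phase is thus excluded, in agreement with Refs. [9,11].

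It remains to exclude a minimum with $M\ne0$ and $F=0$. The proportionality of $F$ and $M$ is lost beyond the LLL, and occupied higher levels could in principle cancel the polarization of the LLL. Suppose that such a minimum exists. A constant chiral rotation makes $M>0$. Put $E=\sqrt{p^2+M^2}$ and $x=c-\mu$.

In a level with $\nu\ge1$, $h_\perp$ anticommutes with the rest of $h$, so that

$$
h^2=k_{f\nu}^2+(c+\rho_3p+S\rho_1M)^2 .\tag{4.3}
$$

The unitary matrix $C=iSh_\perp/k_{f\nu}$ anticommutes with $h$ and commutes with $S\rho_1$. The spectrum consists of $\pm E_+$ and $\pm E_-$, where $E_\pm^2=k_{f\nu}^2+(c\pm E)^2$. These levels therefore give a contribution to $\Gamma$ that is even in $c$.

The LLL integrand in (4.1) is

$$
T\ln\frac{\cosh(E/T)+\cosh(x/T)}{\cosh(p/T)+\cosh(x/T)},
$$

which does not increase with $|x|$. The replacement $c\to|c|$ does not increase $|x|$ and leaves every $L_{f\nu}$ unchanged. We may thus assume $c\ge0$.

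Now switch on a real $F$. By convexity,

$$
\delta\Phi(F)\le\delta\Phi(0)-JF+\frac{F^2}{2G_T},\qquad
J=\frac N2\sum_{f,\nu}w_f\int_{-L_{f\nu}}^{L_{f\nu}}dp\;{\rm tr}\,[S\rho_1\varphi'(h-\mu)]_{F=0}.\tag{4.4}
$$

For $\nu\ge1$, conjugation by $C$ removes the part of $\varphi'(h-\mu)$ that is odd in $h$. The even part is $\eta(h)$, with

$$
\eta(\lambda)=\tfrac12\left[\varphi'(\lambda-\mu)-\varphi'(\lambda+\mu)\right]=-\frac{\sinh(\mu/T)}{2\,[\cosh(\lambda/T)+\cosh(\mu/T)]}.
$$

The matrix $\rho_3p+S\rho_1M$ has the doubly degenerate eigenvalues $\pm E$. In these eigenstates $S\rho_1$ has the expectation values $\pm M/E$. Using (4.3),

$$
\begin{aligned}
J={}&\frac N2\int_{-L}^{L}dp\,\frac ME\left[\varphi'(x+E)-\varphi'(x-E)\right]\\
&+N\sum_{f,\nu\ge1}w_f\int_{-L_{f\nu}}^{L_{f\nu}}dp\,\frac ME\left[\eta(E_+)-\eta(E_-)\right].
\end{aligned}\tag{4.5}
$$

Since $c\ge0$, we have $E_+\ge E_-$. The function $\eta$ is nondecreasing for positive arguments, so the second line is nonnegative. Thus every Landau level polarizes in the same direction.

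If the first line is positive, a small $F>0$ lowers $\delta\Phi$, which is a contradiction. Note that $L>0$, because $\Gamma>0$ at the supposed minimum. For $T>0$ the first line is then always positive. For $T=0$ it is positive when $|x|<\sqrt{L^2+M^2}$, which always holds for the adapted cutoff.

Only one case is left: the fixed cutoff at $T=0$, with $|c-\mu|\ge\sqrt{(\Lambda-c)^2+M^2}$. Since $\mu<\Lambda$, this forces $c\ge\mu+E$ for every retained $p$. The LLL then contributes nothing to $\Gamma$, and all positive energies in the higher levels are at least $\sqrt{k_{f\nu}^2+\mu^2}>\mu$. With $u(y)=\sqrt{k_{f\nu}^2+y^2}$, their integrand in (4.1) is

$$
\int_{|p|}^{E}dt\,\left[u'(c+t)-u'(c-t)\right].
$$

Its derivative with respect to $c$ is negative, because $u''$ is even and decreases with $|y|$. A slightly smaller $c$ increases this integrand and widens the ranges of integration, while the LLL term stays nonnegative. So $\Gamma$ increases, which is again a contradiction.

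**Result 3.** *Let $B$, $G_s$ and $G_T$ be any positive numbers, and retain any number of Landau levels. For every $\mu\ge0$ and $T<T_c$, every spiral of lowest thermodynamic potential has $F\neq0$. The same holds with the fixed cutoff for $0\le\mu<\Lambda$, where $T_c>0$ is given by (3.6) with $\Lambda-\mu$ in place of $\Lambda$.*

In particular, at $T=0$ the spin polarized phase covers the whole range $0\le\mu<\Lambda$ in the regularization of Ref. [3], however weak the field and the couplings are.

If only the LLL is kept, this fixed-cutoff conclusion extends to fields of any shape. By (3.1), a state with $F\equiv0$ and $M\not\equiv0$ is lowered by redistributing $\Delta$ between $M$ and $F$.

### 4.3 Condensates of arbitrary shape

Finally we allow both higher Landau levels and arbitrary fields. We use the adapted cutoff and assume $G_p\le2G_s$ and $T<T_c$.

If $F\equiv0$, the part of $V^2$ commuting with $\rho_3$ is $|M|^2+\tilde U^2$ in all levels. The derivation of (3.3) therefore applies unchanged, and

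$$
\delta\Phi\big|_{F\equiv0}\ge I(\mu)\equiv\min_{s,\,c}\left\{\frac{s}{4G_s}-{\rm Tr}\left[g(K_0^2+s)-g(K_0^2)\right]\right\}.\tag{4.6}
$$

At $\mu=0$ one has $K_0^2=k_{f\nu}^2+(\rho_3p+c)^2$, and the trace is largest at $c=0$. There the bound is attained by the constant field $M=\sqrt s$. By Result 3, $I(0)$ lies strictly above the minimum over spirals. Both quantities are continuous in $\mu$, because $\varphi(\lambda)$ and $g(\lambda^2+s)$ are Lipschitz in $\lambda$ with constant $1/2$. The strict inequality thus persists on an interval $0\le\mu<\mu_1$.

An explicit criterion is available for $\mu^2<2|Q_d|B$. In the higher levels we use $g(\lambda^2+s)-g(\lambda^2)\le s/(4|\lambda|)$. The resulting integral is largest at $c=0$. These levels therefore contribute at most $s\chi/2$ to the trace in (4.6), where

$$
\chi=2N\sum_{f,\nu\ge1}w_f\int_0^{\Lambda_{f\nu}}dp\,\frac{\sqrt{p^2+k_{f\nu}^2}}{p^2+k_{f\nu}^2-\mu^2}.\tag{4.7}
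$$

Treating the LLL as in (3.5), we obtain

$$
I(\mu)\ge\min_s\left[W(s)+\frac s2\left(\frac{G_T}{2G_sG}-\chi\right)\right].
$$

If the last bracket is positive, the right-hand side exceeds $W(m^2)$. By (4.2) it then exceeds the minimum over spirals.

**Result 4.** *Let $G_p\le2G_s$ and $T<T_c$. For any $B>0$ and any number of Landau levels there is a $\mu_1>0$ with the following property. For $0\le\mu<\mu_1$, all static periodic states with $F\equiv0$ lie above a spin polarized spiral by a fixed positive amount. The same holds whenever $\mu^2<2|Q_d|B$ and $\chi<G_T/(2G_sG)$.*

## 5. Summary and concluding remarks

The mean field problem for the scalar, tensor and axial-vector channels was solved in the LLL without an ansatz for the shape of the condensates. The realized phase is the spin polarized spiral (3.8), at every chemical potential and up to a $\mu$-independent critical temperature. At zero temperature it tolerates the flavor mismatch (3.9), which yields the neutral, β-equilibrated state (3.13). With higher Landau levels, all levels polarize in the same direction. The lowest spiral at low temperature is therefore spin polarized for every field strength and every positive tensor coupling.

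These results have the following limits.

* The exact profile in Results 1 and 2 is established for the adapted cutoff. With the fixed cutoff we proved the presence of spin polarization but did not determine the profile.
* With higher Landau levels, fields of arbitrary shape are covered only in the range of Result 4. Outside it, the comparison is among spirals.
* As in Ref. [3], the current quark mass, the other components of the four-point interactions, diquark pairing and fluctuations are omitted.

The exact minimum with several occupied Landau levels, and the sharp threshold that replaces (3.9), remain to be found.

## Appendix A. A trace inequality

Consider bounded operators that commute with the magnetic translations of the period lattice. For $X=PXP$, the trace per unit volume is the cell average of ${\rm tr}\,X(\mathbf x,\mathbf x)$. It is positive, and it is finite because ${\rm Tr}\,P<\infty$. It is also cyclic, because ${\rm tr}\,X(\mathbf x,\mathbf y)Y(\mathbf y,\mathbf x)$ is invariant under simultaneous lattice shifts of $\mathbf x$ and $\mathbf y$. The trace ${\rm Tr}_1$ has the same properties, with $P_z$ in place of $P$.

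Let $A$ be self-adjoint, and let $A_0$ be self-adjoint on the range of $P$. Let $f$ be convex, with a subgradient $f'$ that is bounded on the spectrum of $A_0$. Then

$$
{\rm Tr}\,Pf(A)P\ge{\rm Tr}\left[f(A_0)+f'(A_0)(PAP-A_0)\right].\tag{A.1}
$$

To prove this, let $\Pi_A$ and $\Pi_{A_0}$ be the spectral measures. The trace of a product of two positive operators is nonnegative. Hence ${\rm Tr}\,[P\,\Pi_A(da)\,P\,\Pi_{A_0}(da_0)]$ defines a finite positive measure. Integrating $f(a)\ge f(a_0)+f'(a_0)(a-a_0)$ against it gives (A.1).

For $A=PAP$ this is Klein's inequality. The choice $A_0=PAP$ gives Berezin's inequality [16],

$$
{\rm Tr}\,f(PAP)\le{\rm Tr}\,Pf(A)P .\tag{A.2}
$$
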